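# Supersonic Bell Solitons in a Three-Dimensional Ultra-cold Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a radially trapped superfluid Fermi gas carries supersonic bell-shaped density waves throughout the BCS-BEC crossover. The analysis uses the three-dimensional extended Thomas-Fermi equation, with its quantum pressure and without any ansatz for the radial profile. Above an explicit chemical potential, and at every speed slightly greater than that of sound, the equation has exact travelling solutions made of widely separated bells. A single bell keeps its shape, up to an exponentially small error, for a time much longer than its dispersion time. Radial motion is essential: the one-dimensional polytropic equation has no bell soliton for repulsive interaction.

## 1. Introduction

At zero temperature, the collective dynamics of a Fermi gas in the BCS-BEC crossover is often described by extended Thomas-Fermi density functional theory (ETFDFT) with a polytropic equation of state [2]. Khan and Panigrahi [1] reduced this theory to one dimension and proposed a supersonic bell soliton of the form $\mathrm{sech}^{1/\gamma}$, which they attributed to waveguide dispersion. As we show below, that profile does not solve the reduced equation for repulsive interaction. The existence of such waves must therefore be decided in three dimensions.

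There is good physical evidence for them. The phonon branch of a cylindrical condensate bends downwards in the hydrodynamic limit [3]. Kamchatnov and Shchesnovich [4] derived a Korteweg-de Vries (KdV) equation from a Gaussian variational ansatz and predicted bright solitons on a dense repulsive condensate. Wen, Shen and Huang [5] reached the same conclusion for the crossover by a perturbation expansion. These are the closest earlier results, and the physical mechanism used here is theirs.

Both arguments are formal. Quantum pressure bends the spectrum upwards at short wavelength, so a supersonic wave always resonates with some Bogoliubov modes, which the KdV expansion does not see. Rigorous KdV limits for the Gross-Pitaevskii equation concern the untrapped gas [6], where finite-energy supersonic waves do not exist [7]. The recent construction of travelling waves in a strip [8] is subsonic. To our knowledge, no existence proof for supersonic bells in a trap is available, even for a Bose condensate.

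We establish the following.

(i) The effective nonlinearity has the required sign at every density. The dispersion has the required sign whenever $3/5\le\gamma\le5/3$ and the atomic chemical potential is at least $30\sqrt\lambda\,\hbar\omega_\perp$.

(ii) Exact trains of bell solitons then exist at every slightly supersonic speed. No assumption is made on the number or degeneracy of the resonances.

(iii) A single bell of width $\varepsilon^{-1}$ survives with exponentially small error for a time of order $\varepsilon^{-4}$, whereas the KdV time is $\varepsilon^{-3}$.

Section 2 introduces the model and proves (i). Section 3 constructs the bell and proves (ii) and (iii). Section 4 contains concluding remarks.

## 2. Polytropic Approximation and Three-Dimensional Dynamics

### A. The Model and Its One-Dimensional Reduction

In a cylindrical trap, with $r$ the distance from the $z$ axis, the ETFDFT equation of [1] is

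$$i\hbar\Psi_t=\Big[-\frac{\hbar^2}{4m}\nabla^2+m\omega_\perp^2r^2+2\mu_0|\Psi|^{2\gamma}+(1-4\lambda)\frac{\hbar^2}{4m}\frac{\nabla^2|\Psi|}{|\Psi|}\Big]\Psi .\tag{1}$$

We assume $\mu_0>0$, $\lambda>0$ and $\gamma>1/2$. The values tabulated in [1] are $\gamma=0.624,\ 0.666,\ 1.053$ at $1/k_Fa=-1,0,1$.

Dividing the phase of $\Psi$ by $2\sqrt\lambda$ removes the last term and replaces $\hbar$ by $2\sqrt\lambda\,\hbar$. In the corresponding oscillator units, with the amplitude rescaled,

$$i\psi_t=-\nabla^2\psi+(r^2+|\psi|^{2\gamma}-\mu)\psi,\qquad \mu=\frac{2\mu_a}{\sqrt\lambda\,\hbar\omega_\perp},\tag{2}$$

where $\mu_a$ is the chemical potential per atom. For $\lambda=1/4$, Eqs. (1) and (2) are the same equation. For other $\lambda$ they give the same equations for density and velocity wherever the density is nonzero. We work with Eq. (2).

The reduced amplitude equation of [1] is $\lambda\rho''+(V^2-\mu_g)\rho-2\mu_0\rho^{2\gamma+1}=0$, with $\mu_g$ a constant. A decaying solution obeys

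$$\lambda\rho'^2=\rho^2\Big[\mu_g-V^2+\frac{2\mu_0}{\gamma+1}\rho^{2\gamma}\Big].$$

The bracket would vanish at a positive maximum and be negative at every smaller $\rho$, which is impossible.

A background density $n_\infty>0$ does not help. For the one-dimensional version of Eq. (2), the standard quadrature [9] gives

$$n'^2=(n-n_\infty)^2\Big[4\gamma n\int_0^1(1-s)\big((1-s)n_\infty+sn\big)^{\gamma-1}ds-V^2\Big].$$

This bracket is also strictly increasing in $n$, so no maximum above $n_\infty$ can occur.

### B. Ground State and Sign of the Nonlinearity

For $\mu>2$, let $\phi(r)$ be the positive ground state of Eq. (2). We use its standard properties (see [10] for the cubic case). It is unique, smooth and decreasing, and $\phi\le C_ae^{-(1-a)r^2/2}$ for every $a>0$. Define

$$g=\phi^{2\gamma},\quad q=-\frac{\phi'}{\phi},\quad N=\int\phi^2d^2r,\quad \langle f\rangle=\frac1N\int f\phi^2d^2r,\quad Pf=f-\langle f\rangle,$$

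$$A=-\phi^{-2}\nabla_\perp\!\cdot\phi^2\nabla_\perp,\qquad B=A+2\gamma g .$$

Let $\mathcal H$ be the space of radial functions with $\langle|f|^2\rangle<\infty$. Multiplication by $\phi$ turns $A$ and $B$ into Schrödinger operators with confining potentials. Hence their spectra are discrete, $A\ge0$ vanishes only on constants, $B>0$, and $B^{-1}$ preserves positivity.

The function $u=\phi e^{r^2/2}$ satisfies $(re^{-r^2}u')'=re^{-r^2}(g+2-\mu)u$. Since $g$ decreases and $re^{-r^2}u'$ vanishes at both ends, $u'\ge0$. Therefore

$$0\le q\le r,\qquad \phi\ge\phi(0)e^{-r^2/2}.\tag{3}$$

By the implicit function theorem, $\phi$ is $C^2$ in $\mu$. Put $h=\partial_\mu\ln\phi$. Differentiating the ground state equation once and twice in $\mu$ gives

$$Bh=1,\qquad \frac{N'}{N}=2\langle h\rangle,\qquad \frac{N''}{N}=6\langle h^2\rangle-4\gamma(2\gamma+1)\langle gh^3\rangle .\tag{4}$$

In particular $h>0$. The steepening of a long wave is governed by

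$$\Gamma=3-NN''/N'^2 .$$

To fix its sign, we show that $\ln\phi$ is jointly concave in position and $\mu$. Concavity in position alone is known for the cubic equation [10]. We use Korevaar's two-point method [11].

Let $u_1,u_2,u_0$ denote $\ln\phi$ at $\mu_1$, $\mu_2$ and $\bar\mu=(\mu_1+\mu_2)/2$. For $\mathbf x,\mathbf y\in\mathbb R^2$ and small $a>0$, set

$$\bar u=\tfrac12[u_1(\mathbf x)+u_2(\mathbf y)],\qquad \varrho=\tfrac12(|\mathbf x|^2+|\mathbf y|^2),\qquad \Xi=u_0\big(\tfrac{\mathbf x+\mathbf y}2\big)-(1+a)\bar u .$$

The two Gaussian bounds on $\phi$ give $\Xi\to+\infty$ at infinity. At a minimum of $\Xi$,

$$\nabla u_0=(1+a)\nabla u_1=(1+a)\nabla u_2,\qquad \nabla^2u_0\ge\tfrac{1+a}2(\nabla^2u_1+\nabla^2u_2).$$

Each logarithm solves $\nabla^2u+|\nabla u|^2=r^2-\mu+e^{2\gamma u}$ at its own chemical potential. Convexity of the right side yields

$$e^{2\gamma u_0}-e^{2\gamma\bar u}\ge a(\varrho-\bar\mu).$$

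If $\varrho\ge\bar\mu$, then $u_0\ge\bar u$. Otherwise the minimum lies in a fixed compact set and $u_0\ge\bar u-Ca$. Since $\bar u$ is bounded above, $\min\Xi\ge-C'a$ in both cases. Letting $a\to0$ proves joint concavity.

Prékopa's theorem [12] states that marginals of a log-concave function are log-concave. Thus $NN''\le N'^2$, and

$$\Gamma\ge2\quad\text{for all }\mu>2.\tag{5}$$

### C. Sound Velocity and Sign of the Dispersion

The sound velocity $c$ and the dispersion coefficient $\beta$ are

$$c^2=\frac1{\langle h\rangle},\qquad \beta=c^2\langle Ph\,A^{-1}Ph\rangle-\langle h^2\rangle .\tag{6}$$

Indeed, Eq. (15) below gives the phonon branch $\omega^2=c^2k^2[1-c^2\beta k^2+O(k^4)]$. The first term of $\beta$ is the waveguide dispersion and the second is the axial quantum pressure. We need $\beta>0$.

Write $T=\langle q^2\rangle$, $X=\langle r^2\rangle$ and $G=\langle g\rangle$. Integration by parts gives $\langle rq\rangle=1$, so $T\le1$ by Eq. (3). The energy and virial identities are $T+X+G=\mu$ and $X=T+\gamma G/(\gamma+1)$. They give

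$$G=\frac{(\gamma+1)(\mu-2T)}{2\gamma+1},\qquad X=\frac{\gamma\mu+T}{2\gamma+1}.$$

Applying $r\partial_r$ to the ground state equation gives the second of the identities

$$B1=2\gamma g,\qquad B(rq)=4r^2+2g-2\mu .\tag{7}$$

Pairing both with $h$, we find $\langle r^2h\rangle=\mu\langle h\rangle/2+(\gamma-1)/(4\gamma)$. The Cauchy-Schwarz inequality for the form of $B$ gives $1=\langle Bh\rangle^2\le2\gamma G\langle h\rangle$. With $\gamma_*=\min(\gamma,1)$, it follows that

$$y:=\frac{\langle r^2Ph\rangle}{\langle h\rangle}=\frac{G}{2(\gamma+1)}+\frac{\gamma-1}{4\gamma\langle h\rangle}\ \ge\ \frac{\gamma_*^2G}{2(\gamma+1)}\ \ge\ \frac{\gamma_*^2(\mu-2)}{2(2\gamma+1)} .$$

Since $\langle r^2Ar^2\rangle=4X$, the same inequality for the form of $A$ gives

$$\langle Ph\,A^{-1}Ph\rangle\ge\frac{y^2\langle h\rangle^2}{4X}.\tag{8}$$

To bound $\langle h^2\rangle$, note that $|\mathbf x|^2-16|\mathbf x-\mathbf x_0|^2\le\frac{16}{15}|\mathbf x_0|^2$. Hence $ae^{-2|\mathbf x-\mathbf x_0|^2}$ is a subsolution of the ground state equation when $a^{2\gamma}=\mu-8-\frac{16}{15}|\mathbf x_0|^2>0$. Its ratio to $\phi$ vanishes at infinity, and by the maximum principle cannot exceed one. Thus $g\ge\mu-8-\frac{16}{15}r^2$, and Eq. (7) gives

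$$B(rq+1/\gamma)=4r^2+4g-2\mu\ \ge\ 4r^2+\tfrac{15}4g-2\mu\ \ge\ b:=\tfrac74\mu-30 .$$

For $b>0$, positivity of $B^{-1}$ implies $h\le(r^2+1/\gamma)/b$. Combining this with Eq. (8),

$$\frac{\beta}{\langle h\rangle}\ge\frac{y^2}{4X}-\frac{y+X+1/\gamma}{b}.$$

The bounds on $y$ and $X$ now show that $\beta>0$ whenever

$$\tfrac74\mu-30>4t_1(1+t_1+t_2),\qquad t_1=\frac{2(\gamma\mu+1)}{\gamma_*^2(\mu-2)},\quad t_2=\frac{2(2\gamma+1)}{\gamma\gamma_*^2(\mu-2)} .\tag{9}$$

For $\mu\ge60$ and $3/5\le\gamma\le5/3$, we have $t_1\le3.55$ and $t_2\le0.36$. The right side of Eq. (9) is then below $70$, and the left side is at least $75$.

**Result 1.** *One always has $\Gamma\ge2$. Moreover $\beta>0$ under condition (9), which holds for every $\gamma$ at large $\mu$. For $3/5\le\gamma\le5/3$ it suffices that $\mu\ge60$, that is, $\mu_a\ge30\sqrt\lambda\,\hbar\omega_\perp$.*

## 3. Localized Structures across the Crossover

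Fix any $\gamma,\mu$ with $\beta>0$, and parametrize the speed by

$$V^2=c^2(1+c^2\beta\varepsilon^2),\qquad 0<\varepsilon\ll1 .$$

All constants, including those implied by $O$ and $\lesssim$, depend only on $\gamma$ and $\mu$. The constant $\sigma>0$ may be decreased finitely many times.

### A. Bell Soliton

We first construct a bell that solves Eq. (2) up to an exponentially small residual. Write $z$ for the comoving coordinate and set

$$\psi=\phi\,e^{i\Theta(z)}w(r,z),\qquad w=1+\alpha+i\eta,\qquad \langle\eta\rangle=0,\qquad p=\Theta' .$$

Equation (2) becomes

$$E:=Aw-(\partial_z+ip)^2w+iV(\partial_z+ip)w+g(|w|^{2\gamma}-1)w=0.\tag{10}$$

The excess flux $J=\langle \mathrm{Im}(\bar ww_z)+p|w|^2-\frac V2(|w|^2-1)\rangle$ satisfies $J_z=-\mathrm{Im}\langle\bar wE\rangle$. Equivalently,

$$(1+\langle\alpha\rangle)\langle\mathrm{Im}E\rangle=-J_z+\langle\eta\,\mathrm{Re}E-\alpha P\,\mathrm{Im}E\rangle .\tag{11}$$

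For small $\langle\alpha\rangle$ it therefore suffices to solve $(\mathrm{Re}E,P\,\mathrm{Im}E,J)=0$. With $U=(\alpha,\eta,p)$, this triple equals $\mathcal LU-Q(U)$, where

$$\mathcal LU=\big((B-\partial_z^2)\alpha-V\eta_z-Vp,\ \ (A-\partial_z^2)\eta+VP\alpha_z,\ \ p-V\langle\alpha\rangle\big)$$

and, with $R=(|w|^{2\gamma}-1)w-2\gamma\alpha$,

$$\begin{aligned}
Q_1&=Vp\alpha-2p\eta_z-p_z\eta-p^2(1+\alpha)-g\,\mathrm{Re}R,\\
Q_2&=P\big[Vp\eta+2p\alpha_z+p_z\alpha-p^2\eta-g\,\mathrm{Im}R\big],\\
Q_3&=\big\langle\tfrac V2(\alpha^2+\eta^2)-p(2\alpha+\alpha^2+\eta^2)-\alpha\eta_z+\eta\alpha_z\big\rangle .
\end{aligned}\tag{12}$$

In all such triples the first and third components are even in $z$. The second is odd and has zero radial average.

*Radial estimates.* Let $Y$ be the space of functions in $C^1[0,\infty)$ with finite norm $|f(0)|+\sup|f'|$. If $Au=F$, then

$$u'(r)=\frac1{r\phi^2}\int_r^\infty F\phi^2s\,ds=-\frac1{r\phi^2}\int_0^rF\phi^2s\,ds .\tag{13}$$

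Log-concavity gives $\phi(s)\le\phi(r)e^{-q(r)(s-r)}$. Together with the Gaussian upper bound, it also gives $q\ge r/3$ at large $r$. Hence $|F|\lesssim1+r$ implies $|u'|\lesssim\min(r,1)$, so $A^{-1}P$ is bounded on $Y$.

By Eq. (7), $B(rq+C)\ge1+r^2$ for large $C$. For $f\in Y$ it follows that $u=B^{-1}f$ is $O(1+r^2)$. Applying Eq. (13) with $F=f-2\gamma gu$ shows that $B^{-1}$ is also bounded on $Y$.

We shall also need

$$|u'/r|+|u''|\lesssim\|Au\|_Y .\tag{14}$$

Only the bound on $u''$ for $r\ge1$ remains to be shown. The ground state equation reads $q'=\mu-r^2-g+q^2-q/r$, so $0\le q'\le\mu$. Thus $A(u')=F'-(r^{-2}+2q')u'$ is bounded for $r\ge1$, and the first formula in Eq. (13), applied to $u'$, gives the claim.

*Long waves.* Consider $\mathcal LU=f$ at a complex wave number $|k|\le\kappa$, with $\kappa$ small and fixed. The last two equations give

$$p=V\langle\alpha\rangle+f_3,\qquad \eta=(A+k^2)^{-1}P(f_2-ikV\alpha).$$

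The first becomes $M\alpha-V^2\langle\alpha\rangle=\tilde f$, where

$$M=B+k^2-V^2k^2(A+k^2)^{-1}P,\qquad \tilde f=f_1+Vf_3+ikV(A+k^2)^{-1}f_2 .$$

Neumann series give $M^{-1}=B^{-1}(1+O(k^2))$ on both $Y$ and $\mathcal H$. Therefore

$$\alpha=M^{-1}\tilde f-\frac{V^2\langle M^{-1}\tilde f\rangle}{D}M^{-1}1,$$

$$D=V^2\langle M^{-1}1\rangle-1=c^2\beta(\varepsilon^2+k^2)+O\big((\varepsilon^2+|k|^2)^2\big).\tag{15}$$

We use a coordinate $x$ of period $\ell\in[\ell_0,\infty]$, with $\ell_0$ large, and put $\partial_z=\varepsilon(1+\zeta)\partial_x$. For real $\zeta$, the physical period is $L=\ell/[\varepsilon(1+\zeta)]$. It will be essential to allow complex $\zeta$ in a small fixed disc. In that case $\mathrm{Re}R$ and $\mathrm{Im}R$ mean their power series in $\alpha,\eta$.

Let $\xi$ be dual to $x$, so that $k=\varepsilon(1+\zeta)\xi$. Define

$$K=\frac1{1+(1+\zeta)^2\xi^2},\quad p_*=\frac{c^3\beta}\Gamma,\quad U_*=p_*(ch,0,1),\quad \Lambda f=-\frac{\langle h(f_1+cf_3)\rangle}{c\beta p_*}.$$

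Since $|kK|\lesssim\varepsilon$, Eq. (15) gives

$$\varepsilon^2\mathcal L^{-1}=U_*K\Lambda+O(\varepsilon),\qquad k\,\varepsilon^2\mathcal L^{-1}=O(\varepsilon),\qquad |k|\le\kappa .\tag{16}$$

These estimates hold in $Y$ and in $\mathcal H$, also after applying $A$ to the components $\alpha,\eta$.

The quadratic part of $Q$, evaluated on the $z$-independent vector $U_*$, is

$$Q_*=p_*^2\big(c^2h-1-\gamma(2\gamma+1)c^2gh^2,\ \ 0,\ \ \tfrac12c^3\langle h^2\rangle-2c\langle h\rangle\big).$$

By Eq. (4), $\langle h(Q_{*1}+cQ_{*3})\rangle=-p_*^2\Gamma/c^2$. Hence $\Lambda Q_*=1$.

*The limiting profile.* Let $\mathcal A$ be the space normed by the $L^1\cap L^2$ norm of $e^{|\xi|}|\hat f(\xi)|$. The measure is $d\xi/2\pi$ for $\ell=\infty$, and $\ell^{-1}$ times counting measure otherwise. By Young's inequality, $\mathcal A$ is an algebra uniformly in $\ell$. Write $\mathcal A(Y)$ for its $Y$-valued version.

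The function $S_0(x)=\frac32\mathrm{sech}^2(x/2)$ solves $S_0-S_0''=S_0^2$. It is analytic and exponentially decaying in $|\mathrm{Im}\,x|\le3$. Its periodization

$$S_{\rm per}(x)=\sum_jS_0\Big(\frac{x+j\ell}{1+\zeta}\Big)$$

therefore solves $S=KS^2$ up to $O(e^{-\ell/2})$ in $\mathcal A$. For $\ell=\infty$ only the term $j=0$ is present.

At $\zeta=0$, the self-adjoint operator $1-\partial_x^2-2S_{\rm per}$ has a uniformly bounded inverse on even $L^2$ functions for large $\ell$. Otherwise, normalized approximate null vectors would converge locally along a subsequence to an even null vector on the line. That kernel is spanned by the odd function $S_0'$, so the limit is zero. The potential term then tends to zero in $L^2$, contradicting the normalization.

Thus $1-2S_{\rm per}K$ is uniformly invertible on even $L^2$. The same holds on even $\mathcal A$: the two norms are equivalent on bounded frequencies, and $2S_{\rm per}K$ acts as a contraction on high frequencies. The bounds persist for small $\zeta$. The contraction principle now gives a solution, analytic in $\zeta$,

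$$S=KS^2,\qquad S=S_{\rm per}+O(e^{-\ell/2}).$$

The operator $1-2SK$ remains uniformly invertible in both spaces. Consequently

$$(1-2Q_*SK\Lambda)^{-1}=1+2Q_*SK(1-2SK)^{-1}\Lambda\tag{17}$$

is uniformly bounded.

*The three-dimensional profile.* We use a Fourier fixed-point argument of the kind introduced for lattices by Friesecke and Pego [13]. Let $\Pi$ be the projection on $|\varepsilon\xi|\le\kappa/2$. Let $\chi$ be a smooth function of $\varepsilon r$, equal to $1$ for $r\le1/\varepsilon$ and $0$ for $r\ge2/\varepsilon$. Define $Q^\chi$ by replacing $R$ with $\chi R$ in Eq. (12). We solve

$$f=\varepsilon^{-4}Q^\chi(U),\qquad U=\varepsilon^4\mathcal L^{-1}\Pi f .\tag{18}$$

For $f$ in a bounded set of $\mathcal A(Y)$, Eq. (16) and $K(1-\Pi)=O(\varepsilon^2)$ give

$$U=\varepsilon^2U_*K\Lambda f+O(\varepsilon^3),\qquad U_z=O(\varepsilon^3).$$

For $j\ge3$, the Gaussian decay of $g$ gives

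$$\|g\chi a_1\cdots a_j\|_Y\le Cj(3/\varepsilon)^{j-3}\prod_i\|a_i\|_Y .$$

The series for $g\chi R$ therefore converges, and its terms of degree at least three sum to $O(\varepsilon^6)$.

The right side of the first equation in (18) is thus $Q_*(K\Lambda f)^2+O(\varepsilon)$. The error is analytic in $f$, so its derivative is also $O(\varepsilon)$. The limiting map has the fixed point $Q_*S^2$, which is nondegenerate by Eq. (17). Another contraction gives a solution of Eq. (18), with

$$U_0=\varepsilon^2U_*S+O(\varepsilon^3)\quad\text{in }\mathcal A(Y).\tag{19}$$

It is analytic in $\zeta$ and real for real $\zeta$. Equation (19) also holds after applying $A$ to $\alpha,\eta$. Each $z$ derivative gains a factor $\varepsilon$ in $L^2\cap L^\infty$.

The residual is

$$\mathcal LU_0-Q(U_0)=-\varepsilon^4(1-\Pi)f+(Q^\chi-Q)(U_0).$$

The first term and its derivatives are exponentially small because of the weight $e^{|\xi|}$. For real $\zeta$, the second contains the factor $g(1-\chi)$, so it and its first derivatives are $O(e^{-\sigma/\varepsilon^2})$. Hence

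$$\mathcal LU_0-Q(U_0)=O(e^{-\sigma/\varepsilon})\quad\text{in }L^2_z(Y)\cap L^\infty_z(Y).\tag{20}$$

By Eq. (11), $\sup_r(1+r)^{-1}(|E|+|\nabla E|)$ is likewise exponentially small in $L^2_z\cap L_z^\infty$.

### B. Exact Soliton Trains

To remove the residual we must control the short resonant waves. With one simple resonance, this is the classical problem of generalized solitary waves [14]. Here neither the number nor the multiplicity of the resonances is known.

We handle this by making the period complex, in the spirit of Thomas' argument for periodic operators [15]. We then return to real periods by a determinant estimate of Cartan type, as used in [16].

Take $\ell<\infty$. With $\|\cdot\|$ denoting the norm of $L^2_x(\mathcal H)$ or $L^2_x$, define

$$\|U\|_{\mathcal X}=\|(1+A-\varepsilon^2\partial_x^2)(\alpha,\eta)\|+\|p\|+\|\varepsilon p_x\|,\qquad \|f\|_{\mathcal Z}=\|f\|+\|\varepsilon\partial_xf_3\| .$$

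*Resonances.* At $V=c$, the symbol $\mathcal L(k)$ is an analytic family of Fredholm operators of index zero, since it is a relatively compact perturbation of $\mathrm{diag}(B,A,1)$. For $k\ne0$ near the real axis, elimination of $\eta$ and $p$ leaves

$$B+k^2-c^2k^2(A+k^2)^{-1}.\tag{21}$$

The last term is bounded in a narrow sector about the real axis. At large $|k|$ in that sector, $\mathcal L(k)^{-1}$ is therefore bounded in the norms corresponding to $\mathcal Z\to\mathcal X$.

By the analytic Fredholm theorem, $\mathcal L(k)^{-1}$ has finitely many poles with $|k|\ge\kappa/4$ in the sector. After narrowing the sector, all of them are real. Call them $\pm k_j$, and let $d\ge1$ bound their orders. At least one exists: the operator (21) has a negative direction for small $k>0$, where $D>0$, and is positive for $k>c$.

Set

$$\tau=\varepsilon^{1/d},\qquad s=\frac1{3d},\qquad \ell_0\le\ell\le\varepsilon^{-s},\qquad |\zeta|\le2\tau .$$

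If $|k|\ge\kappa/4$ and its distance from the poles is at least a constant times $\tau$, then $\|\mathcal L(k)^{-1}\|\lesssim\varepsilon^{-1}$. This bound survives the $O(\varepsilon^2)$ change from $c$ to $V$.

By parity, only modes with $\xi\ge0$ are independent. Call a mode resonant if $|\varepsilon\xi-k_j|\le C_1\tau$ for some $j$. For large $C_1$, all other modes stay at distance at least $\tau$ from the poles throughout the disc $|\zeta|\le2\tau$.

For each $j$, choose a finite-rank operator $Z_j$ such that $\mathcal L(k_j)+Z_j$ is invertible at $V=c$. Let $Z$ act as $Z_j$ on the corresponding resonant modes and as zero elsewhere. Then $Z$ is independent of $\zeta$, is uniformly bounded, and has rank at most $\nu=C\tau\ell/\varepsilon$. Together with Eq. (16), these bounds give

$$(\mathcal L+Z)^{-1}=\varepsilon^{-2}U_*K\Lambda+O(\varepsilon^{-1}):\ \mathcal Z\to\mathcal X .\tag{22}$$

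At $\zeta=i\tau$, every mode with $|\varepsilon\xi|>\kappa/2$ has $|\mathrm{Im}\,k|\ge\kappa\tau/2$. At this one point, Eq. (22) therefore also holds without $Z$.

*The linearized operator.* Let $H(\zeta)=\mathcal L-DQ^\chi(U_0)$, where $DQ^\chi$ is the derivative of $Q^\chi$. Equations (12) and (19) give $DQ^\chi(U_0)=O(\varepsilon^2)$ from $\mathcal X$ to $\mathcal Z$. Since $(1+|k|)|kK|\lesssim\varepsilon$, they also give

$$\varepsilon^{-2}DQ^\chi(U_0)\,U_*K\Lambda=2Q_*SK\Lambda+O(\varepsilon)\quad\text{on }\mathcal Z.$$

Thus $(H+Z)(\mathcal L+Z)^{-1}=1-2Q_*SK\Lambda+O(\varepsilon)$. By Eq. (17),

$$\|(H(\zeta)+Z)^{-1}\|\lesssim\varepsilon^{-2}\quad(|\zeta|\le2\tau),\qquad \|H(i\tau)^{-1}\|\lesssim\varepsilon^{-2}.$$

Consider the analytic function $\delta(\zeta)=\det[1-Z(H+Z)^{-1}]$, and put $I=\nu\ln(C\varepsilon^{-2})$. The rank bound, the identity $1/\delta=\det(1+ZH^{-1})$ and Cramer's rule give, respectively,

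$$|\delta(\zeta)|\le e^{I},\qquad |\delta(i\tau)|\ge e^{-I},\qquad \|H(\zeta)^{-1}\|\le\frac{e^{2I}}{|\delta(\zeta)|}.$$

The function $I-\ln|\delta|$ is nonnegative and superharmonic in the upper half of the disc $|\zeta|\le2\tau$, and is at most $2I$ at $i\tau$. Harmonic measure seen from $i\tau$ dominates a constant times normalized length on $[-\tau,\tau]$. The mean of $I-\ln|\delta|$ over that interval is therefore $O(I)$.

Now $\varepsilon I\lesssim\varepsilon^{2s}\ln(1/\varepsilon)$. With $\sigma$ as in Eq. (20), Chebyshev's inequality shows that

$$\|H(\zeta)^{-1}\|\le e^{\sigma/4\varepsilon}\tag{23}$$

for all real $\zeta\in[-\tau,\tau]$ outside a fraction $O(\varepsilon^{2s}\ln(1/\varepsilon))$.

*The correction.* Fix a real $\zeta$ satisfying Eq. (23). Restoring the uncut nonlinearity changes $H$ by $O(e^{-\sigma/\varepsilon^2})$, which at most doubles the bound.

For $U\in\mathcal X$, the functions $\phi\alpha$ and $\phi\eta$ lie in $H^2\subset L^\infty$. The only nonpolynomial term in $\phi Q$ is $|\phi w|^{2\gamma}\phi w$, which is $C^2$ because $\gamma>1/2$. Hence $Q:\mathcal X\to\mathcal Z$ is $C^2$ near $U_0$, with second derivative bounded by a power of $1/\varepsilon$.

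By Eqs. (20) and (23), the Newton map with its derivative frozen at $U_0$ is a contraction on a ball of radius $Ce^{-3\sigma/4\varepsilon}$. Its fixed point solves $\mathcal LU=Q(U)$, and by Eq. (11) it solves Eq. (10). Elliptic regularity makes the solution classical. Finally, we cover the range of periods by the windows $L=\ell/[\varepsilon(1+\zeta)]$, $|\zeta|\le\tau$, with bounded overlap.

**Result 2.** *Let $\gamma>1/2$ and $\beta>0$. There are $s,\ell_0>0$ such that the following holds for every sufficiently small $\varepsilon$. In any interval $[L_1,2L_1]\subset[\ell_0/\varepsilon,\varepsilon^{-1-s}]$, all periods $L$ outside a fraction $\varepsilon^s$ admit an exact travelling solution of Eq. (2), with speed $V>c$ and with $L$-periodic density and current. For $|z|\le L/2$, its line density is*

$$\frac1N\int|\psi|^2d^2r=1+\frac3\Gamma\Big(\frac{V^2}{c^2}-1\Big)\Big[\mathrm{sech}^2\frac{\varepsilon z}2+O\big(\varepsilon+e^{-\varepsilon L/3}\big)\Big].\tag{24}$$

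Equation (24) follows from Eq. (19), since $2\langle\alpha\rangle=2\varepsilon^2p_*S/c+O(\varepsilon^3)$. By Eq. (5), the wave is an elevation of the density. The ratio of spacing to width can be as large as $\varepsilon^{-s}$.

### C. Stability of a Single Bell

Take $\ell=\infty$ and $\zeta=0$ in Eq. (19), and define the rigidly moving profile

$$\Phi=\phi\,e^{i\Theta}\tilde w,\qquad \tilde w=1+\chi(\alpha+i\eta),$$

evaluated at $z-Vt$. It has finite excess energy, and its line density is given by Eq. (24) with $L=\infty$. Put $n=|\Phi|^2$ and $\mathbf v=2\nabla\arg\Phi$.

Equations (14) and (19) give $\tilde w=1+O(\varepsilon)$, with first and second derivatives $O(\varepsilon^2)$. For $\mathrm{Im}\,\tilde w$, each of these bounds gains another factor $\varepsilon$. Also $p_z=O(\varepsilon^3)$. Thus $\Phi$ never vanishes, $n$ is comparable to $\phi^2$, and

$$\|\nabla\mathbf v\|_\infty\lesssim\varepsilon^3 .\tag{25}$$

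Let $\rho=E/\tilde w$, with $E$ now evaluated on $\tilde w$. For $r\le1/\varepsilon$, both $\rho$ and $\nabla\rho$ are exponentially small by Sec. 3A. For $r\ge1/\varepsilon$, use

$$A(\chi\alpha)=\chi A\alpha+(A\chi)\alpha-2\chi'\alpha_r,\qquad |A\chi|\lesssim1,\qquad |(A\chi)'|\lesssim\varepsilon ,$$

and the same identity for $\eta$. They give $|\rho|\lesssim\varepsilon$ and $|\nabla\rho|\lesssim\varepsilon^2\le\varepsilon^3r$. These bounds hold with a bounded, square-integrable envelope in $\varepsilon z$, and $\phi$ is exponentially small in this region. Consequently,

$$|\nabla\rho|\lesssim\varepsilon^3(1+r),\qquad \|n^\gamma\rho\|_\infty\lesssim e^{-\sigma/\varepsilon},\qquad \big\|\langle|\rho|^2+|\nabla\rho|^2\rangle\big\|_{L^1_z\cap L^\infty_z}\lesssim e^{-2\sigma/\varepsilon}.\tag{26}$$

Let $\psi$ be a strong solution of Eq. (2), not necessarily axisymmetric. By this we mean that $\psi-\Phi$ is continuous in time in the domain of $-\nabla^2+r^2$, and is $C^1$ in $L^2$. For $\gamma<2$ the equation for $\psi-\Phi$ is defocusing and energy-subcritical, which is the usual setting of the global Cauchy theory [17]. The argument below is an a priori estimate.

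Following the division device of Lassoued and Mironescu [18], write $\psi=\Phi W$ and define the relative energy

$$\mathcal E=\int\big[n|\nabla W|^2+n^{\gamma+1}F(|W|^2)\big]d^3r,\qquad F(a)=\int_1^a(u^\gamma-1)\,du .$$

The equations of motion are

$$i(\partial_t+\mathbf v\cdot\nabla)W=-n^{-1}\nabla\!\cdot(n\nabla W)+n^\gamma(|W|^{2\gamma}-1)W+\rho W,$$

$$n_t+\nabla\!\cdot(n\mathbf v)=-2n\,\mathrm{Im}\rho .$$

The first two terms on the right of the $W$ equation generate the Hamiltonian flow of $\mathcal E$ and do not change it. The transport and residual terms give

$$\begin{aligned}
\dot{\mathcal E}={}&-2\int n\,\mathrm{Re}(\partial_i\bar W\,\partial_iv_j\,\partial_jW)-\gamma\int n^{\gamma+1}F\,\nabla\!\cdot\mathbf v\\
&+2\int n\,\mathrm{Im}(W\nabla\rho\cdot\nabla\bar W)+2\gamma\int n^{\gamma+1}(|W|^2-1)\,\mathrm{Im}\rho .
\end{aligned}\tag{27}$$

By Eq. (25), the first line is $O(\varepsilon^3\mathcal E)$.

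Let $\mathsf e(z)$ be the relative energy per unit length. Since $F(|W|^2)\gtrsim(|W|-1)^2$ and $B$ is bounded below by a positive constant,

$$\langle(|W|-1)^2\rangle\lesssim \mathsf e(z),\qquad |\langle W\rangle|^2\lesssim1+\mathsf e(z).\tag{28}$$

The spectral gap of $A$ and the form inequality $A\ge r^2-\mu$ give $\langle(1+r^2)|PW|^2\rangle\lesssim \mathsf e(z)$. Splitting $W=\langle W\rangle+PW$ and using Eq. (26), we obtain

$$\int n|W|^2|\nabla\rho|^2\lesssim\varepsilon^6\mathcal E+e^{-2\sigma/\varepsilon}.$$

This bounds the third term of Eq. (27) by Cauchy-Schwarz. For the fourth, write $|W|^2-1=(|W|-1)^2+2(|W|-1)$ and use Eqs. (26) and (28). Altogether,

$$|\dot{\mathcal E}|\lesssim\varepsilon^3\mathcal E+e^{-\sigma/\varepsilon}\sqrt{\mathcal E}.$$

We apply Gronwall's inequality, and then the one-dimensional Sobolev inequality in $z$ together with Eq. (28).

**Result 3.** *Let $\gamma>1/2$ and $\beta>0$. There are $C,\sigma>0$ such that, for all small $\varepsilon$, every strong solution satisfies*

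$$\sup_z\big\||\psi|-|\Phi|\big\|_{L^2(\mathbb R^2)}\le C\sqrt{\mathcal E(t)}\le C\big(\sqrt{\mathcal E(0)}+e^{-\sigma/\varepsilon}\big)e^{C\varepsilon^3|t|}.$$

*In particular, a gas prepared in the state $\Phi$ retains the supersonic bell profile with error $O(e^{-\sigma/2\varepsilon})$ for $|t|\le(\sigma/2C)\,\varepsilon^{-4}$.*

Linear dispersion spreads a pulse of this width in a time of order $\varepsilon^{-3}$. The bell therefore outlives it by a factor of order $1/\varepsilon$ at least. The estimate also shows that no perturbation, including a snaking one, can grow at a rate larger than $C\varepsilon^3$.

## 4. Conclusion

Supersonic bell waves are absent from the one-dimensional polytropic equation, but exist in the three-dimensional theory. Across the crossover, a sufficient condition is $\mu_a\ge15\,\hbar\omega_\perp$ for $\lambda=1/4$, or $\mu_a\ge10.9\,\hbar\omega_\perp$ for $\lambda=0.13$. This turns the predictions of [4,5] into theorems for the full equation, and provides a replacement for the profile proposed in [1].

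To leading order, the contrast of a bell is $3(V^2/c^2-1)/\Gamma$, so it is fixed by the Mach number and the equilibrium function $N(\mu)$. In the Thomas-Fermi approximation $N\propto\mu^{1+1/\gamma}$, and the prefactor $3/\Gamma$ is $5/4$ at unitarity and $6/5$ in the BEC limit.

The results concern small amplitudes in an axially uniform trap, and the threshold (9) is sufficient rather than sharp. The exact travelling solutions are trains. We do not claim that a perfectly isolated bell travels forever, since the resonances should make it radiate at an exponentially small rate. Finding that rate, and including a weak axial trap, remain open.
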